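\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fd}{\mathfrak d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The integral Chow rings of $\mathcal A_3$ and $\mathcal M_3$ by hand}
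\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bishop's presentations of the integral Chow rings of $\cA_3$ and $\cM_3$ over $\mathbb C$. On the indecomposable locus, the relations come from the canonical quartic and its gradient, and they are shown to be complete by means of finite automorphism groups and one family of bielliptic curves. The remaining relations are obtained on $\cA_1\times\cA_2$. The proof needs no excision of singular quartics, no presentation of the Chow ring of the locus of triple products, and no computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

Integral Chow rings of quotient stacks were defined in \cite{Tot,EG}. Among the cases closest to ours, they are known for hyperelliptic curves of odd genus \cite{DL}, for smooth plane quartics \cite{DLFV}, and for $\cA_2\cong\cM_2^{\mathrm{ct}}$ \cite{HJL}. Bishop \cite{Bis} recently determined them for $\cA_3$ and $\cM_3$, refining the rational computation of \cite{vdG}. One consequence, the order of the top Hodge class, has since been extended to all genera by Bishop and Zeng \cite{BZ}. We know of no second proof of the presentations themselves.

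The proof in \cite{Bis} deforms the space of quartics to the normal cone of the double conics. It then excises the singular curves, using \cite{DLFV} and localization on Hilbert schemes. It goes on to compute the Chow rings of $B(\Gm^3\rtimes S_3)$ and of the locus of triple products, and finds the ideal of relations as an intersection of five kernels. Fifteen Macaulay2 scripts carry out the algebra. The proof below needs none of these steps.

\subsection{Main results}
Write $l,m,n$ for the Chern classes $\lambda_1,\lambda_2,\lambda_3$ of the Hodge bundle $\E$, and put $\Lambda=\Z[l,m,n]$. Consider the product maps
$$
p:Y=\cA_1\times\cA_2\to\cA_3,\qquad i:A_{111}=[\cA_1^3/S_3]\to\cA_3,
$$
and let $t$ be the Hodge class of $\cA_1$. Set $\alpha=p_*1$, $\beta=p_*t$ and $\gamma=i_*1$. These classes have degrees $2,3,3$, and are called $\alpha_{12},\alpha_{12}^{(1)},\alpha_{111}$ in \cite{Bis}. Throughout the paper we abbreviate
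\begin{gather*}
P=l^2-2m,\qquad \sigma=m+10l^2,\qquad k=n-lm,\qquad c=n+9lm+810l^3,\\
\theta=\alpha-l^2-m,\qquad \xi=\beta-l\alpha-2\gamma-k.
\end{gather*}

\begin{maintheorem}[Bishop]\label{A}
We have $\CH(\cA_3)=\Lambda[\alpha,\beta,\gamma]/(r_1,\dots,r_{16})$, where
\begin{align*}
r_1&=24P, & r_9&=12l\gamma,\\
r_2&=24(\alpha-\sigma), & r_{10}&=\alpha\xi,\\
r_3&=6\gamma-10l\alpha-2\beta, & r_{11}&=24m\gamma,\\
r_4&=12\beta, & r_{12}&=3\theta\gamma,\\
r_5&=28(n+l^3)+4(l\alpha+\beta-\gamma), & r_{13}&=3\beta\xi-l\theta\gamma,\\
r_6&=8l(\alpha-\sigma), & r_{14}&=\beta^2-(\alpha-m)\alpha^2-12mP\alpha\\
&&&\qquad-(6l^3+9lm+9n)\gamma,\\
r_7&=2\alpha(\alpha-m+5l^2), & r_{15}&=\gamma\xi,\\
r_8&=18lc+(30l^2+96m)\alpha+6l\beta, & r_{16}&=\gamma(\gamma-k)-12mP\alpha.
\end{align*}
These relations generate the ideal $I_{16}$ of \cite{Bis}. The class $\lambda_3$ has order $504$.
\end{maintheorem}

\begin{maintheorem}[Bishop]\label{B}
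We have
$$
\CH(\cM_3)=\Lambda/(252l^2,\ 24m-12l^2,\ 8lm+80l^3,\ 28n+28l^3,\ 2ln+2l^2m+4l^4).
$$
The Torelli pullback identifies this ring with $\CH(\cA_3^{\mathrm{ind}})/(252l^2)$ and with $\CH(\cA_3)/(\alpha,\beta,\gamma,252l^2)$. The class $\lambda_3$ has order $252$.
\end{maintheorem}

\subsection{Outline of the proof}
Let $X=\cA_3^{\mathrm{ind}}$ be the indecomposable locus.

\textit{Step 1} (Section \ref{quartics}). The canonical quartic never contains a line, and its gradient vanishes only along the canonical conics of hyperelliptic curves. These facts, with two identities on the hyperelliptic locus, give five relations on $X$.

\textit{Step 2} (Sections \ref{tests}--\ref{ind}). Modulo these relations, few classes survive at each prime. Finite groups of automorphisms, used together with the root gerbe formula, account for all of them except the classes $4lm^j$. We detect those on double covers of a fixed elliptic curve.

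\textit{Step 3} (Section \ref{dec}). Excess intersection gives closed formulas for $p^*\alpha$, $p^*\beta$ and $p^*\gamma$. The projection formula turns identities on $Y$ into the relations supported on the decomposable locus.

\textit{Step 4} (Section \ref{final}). A few substitutions show that there are no other relations supported there, and Theorem \ref{A} follows.

\subsection{Earlier ideas used here}
Both theorems are Bishop's, and we found the $r_j$ by simplifying her list. From \cite{Bis} we also take the twist $V$ of the Hodge bundle, the use of a root gerbe, excess intersection on product loci, the orbit decomposition in Lemma \ref{generation}, and the idea of detecting classes by restrictions together with the rational Chow ring. A gerbe argument of the kind in Theorem \ref{X ring} also appears in \cite{BZ}. We do not assume any result of either paper.

On the smooth quartics, the relations of Proposition \ref{four} are those of \cite{FV,DLFV}. Lemma \ref{hyp} also follows from \cite{DL}. Bielliptic test families were used in genus two by Larson \cite{Lar}, and finite subgroups give lower bounds for Hodge classes in \cite{EvdG,BZ}.

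\subsection{Conventions}
The ground field is $\mathbb C$. An assertion made ``at'' a prime is made after localizing the coefficients at that prime. Hodge classes keep their names under pullback.

\subsection{AI disclosure}
This paper was written by an AI system. No computer algebra system was used to carry out or to check its calculations.

\section{Background}

\subsection{Background on $\cA_g$}
The Torelli map $\tau:\cM_3\to X$ is a finite flat double cover. It is simply branched along a divisor $H$, onto which it maps the hyperelliptic locus $\cH_3$ isomorphically \cite{OS}, \cite[\S7]{CFG}. The class $l$ freely generates $\CH^1(\cM_3)$ \cite{AC}. We have $[\cH_3]=9l$, and hence $[H]=18l$.

We use two known Chow rings. Both are also inputs to \cite{Bis}.

\begin{theorem}[\cite{vdG}]\label{rational}
We have $\CH(\cA_3)_{\mathbb Q}=\mathbb Q[l]/(l^4)$. In this ring $2m=l^2$, $n=0$, $\alpha=21m$ and $\gamma=35lm$.
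\end{theorem}

\begin{theorem}[\cite{HJL}]\label{A2}
Let $x,y$ be the Hodge classes of $\cA_2\cong\cM_2^{\mathrm{ct}}$, and let $\delta$ be the class of the divisor $\Delta_1=[\cA_1^2/S_2]$. Then
$$
\CH(\cA_2)=\frac{\Z[x,y,\delta]}{\bigl(2\delta-10x,\ \delta(\delta+x)-12(x^2-2y),\ 24(x^2-2y),\ 24\delta y\bigr)}.
$$
\end{theorem}

Removing the discriminant from the Weierstrass plane gives $\CH(Y)=\CH(\cA_2)[t]/(12t)$.

\subsection{Intersection theory}
We freely use excision and the excess intersection formula \cite[Theorem 6.3]{Ful}. If $L$ is a line bundle on a smooth quotient stack $S$, its gerbe of square roots is the complement of the zero section in a line bundle over $S\times B\Gm$. The Chow ring of this gerbe is therefore
\begin{equation}\label{gerbe}
\CH(S)[h]/(2h-c_1(L)),
\end{equation}
where $h$ is the class of the universal root.

Recall that $\CH(B\mu_N^j)=\Z[h_1,\dots,h_j]/(Nh_1,\dots,Nh_j)$. An action of $\mu_N$ on a curve of genus three gives a map $B\mu_N\to\cM_3$. Along this map $l,m,n$ pull back to the elementary symmetric functions of the weights on $\E$, where we suppress powers of the generator. We will need five such actions.
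\begin{equation}\label{table}
\begin{array}{l|l|c|c|l}
\text{curve}&\text{automorphism}&N&\text{weights}&\text{values mod }N\\ \hline
\text{Klein quartic}&\text{diagonal}&7&1,2,4&l=0,\ n=1\\
y^2=x^7+1&(\zeta_7x,y)&7&1,2,3&l=6\\
\text{Fermat quartic}&\text{cyclic permutation}&3&0,1,2&l=0,\ m=2\\
y^3=x^4+x&(\zeta_9^3x,\zeta_9y)&9&1,2,4&l=7,\ n=8\\
y^4=x^3+x&(-x,\zeta_8y)&8&1,2,5&l=0,\ m=1
\end{array}
\end{equation}

Let $K\cong\mu_2^2$ be the group of diagonal sign matrices in $\SL_3$. The second and third Chern classes $b,c$ of its representation $\mathbb C^3$ are algebraically independent mod $2$. The first Chern classes of its four characters are the roots mod $2$ of the additive polynomial
$$
D(T)=T^4+bT^2+cT.
$$

\section{Plane quartics}\label{quartics}

In this section we find generators and relations for $\CH(X)$.

\begin{definition}
Put $V=\E\otimes(\det\E)^9$, $L=\cO_X(H)$ and $v=c_1(L)=18l$. The Chern classes of $V$ are
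$$
a=28l,\qquad b=m+261l^2,\qquad c=n+9lm+810l^3.
$$
Note that $\Lambda=\Z[l,b,c]$. Define
$$
I=\bigl(504l^2,\ 24\sigma,\ 8l\sigma,\ 28(n+l^3),\ 18lc\bigr)\subseteq\Lambda.
$$
\end{definition}

\begin{lemma}\label{gens}
On $H$, the bundle $V$ is associated with the adjoint representation of $\PGL_2$, so $a=2c=0$ there. The classes $l,m,n$ generate $\CH(\cM_3)$ and $\CH(X)$.
\end{lemma}

\begin{proof}
By \cite[Corollary 4.7]{AV}, $\cH_3=[S/(\PGL_2\times\Gm)]$, where $S\subseteq H^0(\mathbb P^1,\omega^{-4})$ consists of the squarefree octics and $\Gm$ acts with weight two. Let $M$ be the line bundle of weight one. The curve attached to $F\in S$ is the locus $z^2=F$ in $\omega^{-2}\otimes M$, so $\E=V_0\otimes M$, where $V_0=H^0(\omega^{-1})$ is the adjoint representation. The discriminant has degree $14$ and trivializes $M^{28}$. Hence $V=V_0\otimes M^{28}=V_0$, and $l=3c_1(M)$ gives $c_1(M)=-9l$. Since $\CH(B\PGL_2)=\Z[b,c]/(2c)$ \cite{Pan}, the first claim follows, and the Hodge classes generate $\CH(H)$.

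The stack $\cM_3\setminus\cH_3$ of smooth quartics is open in a vector bundle over $B\GL_3$, with $\E$ as the standard bundle. Its Chow ring is thus generated by Hodge classes. The same holds for $X\setminus H\cong(\cM_3\setminus\cH_3)\times B\mu_2$, because its Hodge bundle is that of the first factor twisted by the sign character, whose class is $9l$. As $[\cH_3]$ and $[H]$ lie in $\Lambda$, excision and the projection formula finish the proof.
\end{proof}

In particular $\CH^1(X)$ is free on $l$. Let $\mathbf P=\Proj\Sym V$ over $X$, and put $\rho=c_1(\cO(1))$, so that $\rho^3=a\rho^2-b\rho+c$. Let $Z\subseteq\mathbf P|_H$ be the family of canonical conics. It is cut out in $\mathbf P|_H$ by the invariant quadratic form, a section of $\cO(2)$. The section $\chi$ in the next lemma is the modular form $\chi_{4,0,8}$ of \cite{CFG}.

\begin{lemma}\label{gradient}
There are a line bundle $\mathcal N$ on $X$ and a section $\chi$ of $\Sym^4V\otimes\mathcal N$ which defines the canonical quartic outside $H$ and the doubled canonical conic over $H$. The gradient of $\chi$, a section of $\mathcal G=V\otimes\mathcal N\otimes\cO(3)$ on $\mathbf P$, has zero scheme $Z$.
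\end{lemma}

\begin{proof}
The canonical ring of a hyperelliptic curve of genus three is $\mathbb C[x_0,x_1,x_2,y]/(q,y^2-F)$, where the quartic $F$ is transverse to the smooth conic $q$. By flatness the two equations lift \'etale locally over $\cM_3$. After completing the square they read $q=sy$ and $y^2=F$. Up to a unit, $s$ is the determinant of $\Sym^2\E\to H^0(\omega^2)$. This map is the codifferential of $\tau$, so $s$ is a reduced equation of $\cH_3$.

The forms $q^2-s^2F$ extend the line spanned by the canonical quartic to a line subbundle of $\tau^*\Sym^4V$. It is invariant under the deck involution, since it is so outside $\cH_3$. It therefore descends to a subbundle $\mathcal N^{-1}\subseteq\Sym^4V$, which defines $\chi$.

By transversality, $\nabla q$ and $\nabla F$ are independent at every point of the conic. Hence the entries of $2q\nabla q-s^2\nabla F$ generate the ideal $(q,s^2)$. This ideal defines a smooth family of conics over $\tau^{-1}(H)=\{s^2=0\}$. By flat descent the zero scheme of $\nabla\chi$ is smooth over $H$, and so it equals $Z$.
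\end{proof}

\begin{proposition}\label{four}
We have $\mathcal N=(\det V)^{-1}$. The first four generators of $I$ vanish in $\CH(X)$, and they imply $28c=ab$.
\end{proposition}

\begin{proof}
Since $a|_H=0$, we have $504l^2=av=0$.

The excess formula gives $c_3(\mathcal G)=[Z]\cdot c_1(\mathcal E)$, where $[Z]=2v\rho$ and $\mathcal E=\det\mathcal G\otimes L^{-1}\otimes\cO(-2)$. Comparing coefficients of $\rho^2$ gives $36a+27c_1(\mathcal N)=14v=9a$. Thus $\mathcal N=(\det V)^{-1}$ and $\mathcal E|_Z=L^{-1}(7)$. The formula now reads
$$
9a\rho^2+(3a^2-24b)\rho+28c-ab=2v\rho(7\rho-v).
$$
So $24b=3a^2+2v^2$ and $28c=ab$.

On the dual plane bundle, let $Q$ be the universal rank two quotient of $V$, and let $z$ be the class of its kernel. Then $z^3=az^2-bz+c$, and $z^2,z^3,z^4$ push forward to $1,a,a^2-b$. No fiber of $\chi$ contains a line, so the Euler class of $\Sym^4Q\otimes(\det V)^{-1}$ is zero. The Chern roots of this bundle are $a-2z+jd$ for $|j|\le2$, where $d^2=a^2+2az-3z^2-4b$. Therefore
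\begin{align*}
0&=(a-2z)(7z^2-6az+4b)(16z^2-12az-3a^2+16b)\\
&=\bigl(5az^2+6(b-a^2)z+4ab-14c\bigr)(16z^2-12az-3a^2+16b).
\end{align*}
This pushes forward to $-19a^3+88ab-224c=0$, whence $80ab=19a^3$. Modulo $504l^2$ we have
\begin{gather*}
24b-3a^2-2v^2\equiv24\sigma,\qquad 80ab-19a^3\equiv2240l\sigma,\\
28c-ab\equiv28(n+l^3)+224l\sigma.
\end{gather*}
As $\gcd(24,2240)=8$, the proposition follows.
\end{proof}

For the last relation we apply the same excess formula in $K$-theory.

\begin{proposition}\label{fifth}
We have $18lc=vc=0$ in $\CH(X)$.
\end{proposition}

\begin{proof}
Since $2c|_H=0$, we have $2vc=0$, and we may work at $2$. The Koszul complex of $\nabla\chi$ has homology $\cO_Z$ and $\mathcal E^\vee|_Z$. Hence the class
$$
\sum_j(-1)^j{\textstyle\bigwedge^j}\mathcal G^\vee-(1-L^{-1})(1-\cO(-2))(1-L(-7))
$$
vanishes in $K_0(\mathbf P)$. Twist by $\cO(4)$ and push forward to $X$. We obtain a virtual representation $\Theta$ of $\GL_3\times\Gm$ whose value on $(V,L)$ is zero. So the polynomial $c_4(\Theta)\in\Z[a,b,c,v]$ vanishes in $\CH(X)$.

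To find this polynomial modulo $(2,a)$, restrict $\Theta$ to $K\times\mu_2$. The alternating sum becomes zero, because $K$ fixes a smooth quartic, the Fermat quartic. Let $C$ be the invariant conic $\sum x_j^2=0$. Using $L^2=1$ and Serre duality on $C$, we find
$$
\Theta|_{K\times\mu_2}=(L-1)\bigl(H^0(C,\cO(4))-H^0(C,\cO(2))\bigr).
$$
The two spaces have dimensions $9$ and $5$, and every involution in $K$ has trace $1$ on each. Their difference is thus the regular representation. The total Chern class of $\Theta$ restricts to $D(1+v)/D(1)=1+D(v)/D(1)$ mod $2$, and so
$$
c_4(\Theta)\equiv v^4+bv^2+cv\pmod{(2,a)}.
$$

At $2$ we already know that $8l^2=8b=4lc=0$. Multiplying $28c=ab$ by $l$ gives $4l^2b=0$. Hence $v^4=bv^2=0$, and each element of degree four of $(2,a)\subseteq\Z[a,b,c,v]$ becomes a multiple of $b^2$. Thus $vc=jb^2$ for some integer $j$. On the group $\mu_8$ of \eqref{table} we have $v=0$ and $b=1$. So $8$ divides $j$, and $vc=0$.
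\end{proof}

\section{Two test families}\label{tests}

We now turn to lower bounds. The two lemmas of this section are needed only at the prime $2$.

\begin{lemma}\label{hyp}
At $2$, the kernel of $\Lambda\to\CH(\cH_3)$ is contained in $(4l,8b,2c)$.
\end{lemma}

\begin{proof}
Let $H'=[S/(\PGL_2\times\Gm)]$, where $\Gm$ now acts on octics with weight one, and let $w$ be the class of the standard character of $\Gm$. Then $\CH(H')$ is a quotient of $\Z[b,c,w]$. By \eqref{gerbe}, $\CH(\cH_3)=\CH(H')[h]/(2h-w)$, with $l=3h$. Since $D(2h)\in(4h,2c)$, it suffices to show that each homogeneous relation $f(b,c,w)$ on $H'$ lies in $(2c,2w,D(w),8b)$.

A subgroup of $\PGL_2$ which scales a squarefree octic by a character of order at most two stabilizes a point of $H'$, and $w$ restricts to that character. The group $\{x\mapsto\pm x^{\pm1}\}$ acts on $V_0$ as $K$. It fixes the octic $x^8+1$ and scales $x^8-1$ by a nontrivial character. Mod $2$, the two resulting restriction maps have kernels $(w)$ and $(w^3+bw+c)$. Thus $f\in(2,D(w))$, and modulo $(2c,2w,D(w))$ the relation $f$ has the form $jb^d$.

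The rotation group $\mu_8$ scales $x^8+1$ by its character of order two. On it $(b,c,w)=(-1,0,4)$ mod $8$. So $2c$, $2w$ and $D(w)$ vanish there, and $8$ divides $j$.
\end{proof}

\begin{lemma}\label{bielliptic}
No odd multiple of $4lm^j$ vanishes in $\CH(\cM_3)$.
\end{lemma}

\begin{proof}
Fix an elliptic curve $E$ and a line bundle $\eta$ of degree two on it. The theta group $G$ of $\eta$ is a nonabelian central extension of $E[2]$ by $\Gm$, and it acts on $(E,\eta)$. Let $U=H^0(\eta^2)$, and let $\Delta\subseteq U$ be the set of sections which do not have four simple zeros. The double covers $z^2=s$ of $E$ define a map
$$
[(U\setminus\Delta)/G]\to\cM_3.
$$
It pulls $\E$ back to the representation $H^0(\omega_E)\oplus H^0(\omega_E\otimes\eta)$, on which $\Gm$ has weights $0,1,1$.

For $z\in\CH^d_G(U)=\CH^d(BG)$, write $|z|h^d$ for its restriction to $\CH(B\Gm)=\Z[h]$. Then $|4lm^j|=8$. By excision it suffices to prove that $16$ divides $|z|$ whenever $d$ is odd and $z$ is supported on $\Delta$.

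First, $|z|$ is even for every class $z$ of odd degree. Indeed, $G$ contains a quaternion group with center $\mu_2\subseteq\Gm$. The restriction of $z$ to one of its cyclic subgroups of order four is invariant under inversion. In odd degree it is therefore twice a class, and so it vanishes on $\mu_2$.

A nonzero section in $\Delta$ either has exactly one multiple zero, or has divisor $2D'$ with $D'\in|\eta\otimes\epsilon|$ and $\epsilon^2\cong\cO$. So cycles on $\Delta$ are pushed forward from the following three sources.

(i) \emph{The origin.} Its class is $c_4(U)$, and $|c_4(U)|=16$.

(ii) \emph{Sections with a marked multiple zero.} These form a subbundle of $E\times U$, whose quotient is the first jet bundle of $\eta^2$. Its Euler class is $4\zeta^2$, where $\zeta=c_1^G(\eta)$. The line bundle $\eta$ identifies $[E/G]$ with $(E/E[2])\times B\Gm$. So the classes to be pushed forward are $4\zeta^{d+1}$ and $4\zeta^dD'$, where the divisor $D'$ comes from $E/E[2]$. On $\Gm$ we have $\zeta=h+c_1(\eta)$, and we get the values $8(d+1)$ and $4\deg D'$. Both are divisible by $16$.

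(iii) \emph{Sections with divisor $2D'$, for a marked $D'\in|\eta\otimes\epsilon|$.} These form a line subbundle $T$ of $|\eta\otimes\epsilon|\times U$, of degree $-2$ and weight $2$. A translation of $E$ identifies $|\eta\otimes\epsilon|$ equivariantly with the space of lines in $H^0(\eta)$. Its equivariant Chow ring is thus spanned over $\CH(BG)$ by $1$ and $\zeta'=c_1(\cO(-1))$. On $\Gm$ we have
$$
\zeta'=h-[\mathrm{pt}],\qquad c_1(T)=2\zeta',\qquad c_3(U/T)=8h^2(h+[\mathrm{pt}]).
$$
So $c_3(U/T)$ and $\zeta'c_3(U/T)$ push forward to $8h^2$ and $0$. We obtain the values $8|z'|$ with $z'\in\CH^{d-2}(BG)$, and $|z'|$ is even.
\end{proof}

\section{The Chow rings of $\cM_3$ and $\cA_3^{\mathrm{ind}}$}\label{ind}

\begin{theorem}\label{M ring}
We have $\CH(\cM_3)=\Lambda/(I+(252l^2))$, and this is the presentation in Theorem \ref{B}. The class $n$ has order $252$.
\end{theorem}

\begin{proof}
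On $\cM_3$ we have $252l^2=a[\cH_3]=0$. By Section \ref{quartics}, the ring $\Lambda/(I+(252l^2))$ surjects onto $\CH(\cM_3)$. The map is injective in degrees at most one. In higher degrees the source is killed by $504$, so we consider three primes.

At $7$, we have $\sigma=lc=7l^2=7n=0$. The part of degree $d\ge2$ is killed by $7$, and is spanned by $l^d$ and, if $3\mid d$, by $n^{d/3}$. The first two rows of \eqref{table}, applied in turn, show that these are independent.

At $3$, we have $n=-l^3$ and $9l^2=3\sigma=l\sigma=0$. The part of degree $d\geq2$ is spanned by $l^d$ and, if $d$ is even, by $\sigma^{d/2}$. In a relation between them, the third row of \eqref{table} shows that $3$ divides the coefficient of $\sigma^{d/2}$. The fourth row then shows that $9$ divides the coefficient of $l^d$.

At $2$, we have $4l^2=8b=2lc=0$ and $4c=4lb$. Let $z$ be homogeneous of degree at least two and in the kernel. By Lemma \ref{hyp}, it is a combination of the classes $4lb^j$ and the classes $2b^jc^d$ with $d\geq1$. The diagonal group $\mu_4^2\subseteq\SL_3$ acts on the Fermat quartic. On this group $l=0$, and the monomials in $b,c$ are independent over $\Z/4$, since $\Z[h_1,h_2]$ is free over $\Z[b,c]$. Hence each $2b^jc^d$ has even coefficient in $z$. As $4c=4lb$ and $4c^2=0$, the class $z$ is a multiple of some $4lb^j=4lm^j$ with $j\geq1$. By Lemma \ref{bielliptic} it is an even multiple, so $z=0$.

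To compare presentations, note that $24\sigma-252l^2=24m-12l^2$. For $f=2l(n+lm+2l^3)$ we have
$$
18lc=9f+18l\cdot8l\sigma+26\cdot504l^4,\qquad 28f=2l\cdot28(n+l^3)+7l\cdot8l\sigma-504l^4,
$$
so $f$ can replace $18lc$ as a generator of $I$. Finally $252n=-252l^3=0$, while $n$ has orders $7$, $9$ and $4$ on the groups $\mu_7$, $\mu_9$ and $\mu_4^2$ used above.
\end{proof}

\begin{theorem}\label{X ring}
We have $\CH(X)=\Lambda/I$, and $n$ has order $504$ in this ring.
\end{theorem}

\begin{proof}
By Theorem \ref{M ring}, the kernel of the surjection $\Lambda/I\to\CH(X)$ lies in the ideal $(252l^2)$, which is killed by $2$. At $2$ we have $4n=-4l^3$ and $4l^2b=0$, so this ideal is spanned by the classes $252l^d$ with $d\geq2$. We show that none of them vanishes on $X$.

Let $J$ be the rigidification of $X$ along $\pm1$. The bundle $(\det\E)^2$ descends to a line bundle on $J$, with class $g$. Since $-1$ acts nontrivially on $\det\E$, the stack $X$ is the gerbe of square roots of this line bundle. So $\CH(X)=\CH(J)[l]/(2l-g)$ by \eqref{gerbe}, and $\CH^1(J)\subseteq\CH^1(X)$ is torsion-free. If $252l^d=0$, there is an identity
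$$
63g^2l^{d-2}=(2l-g)\sum_{j<d}z_jl^{d-1-j},\qquad z_j\in\CH^j(J),
$$
in $\CH(J)[l]$. Its first three coefficients give $z_0=z_1=0$ and $g^2\in2\CH(J)$.

Now consider the automorphism $(-x,\sqrt{-1}\,y)$ of $y^2=x^7-x$. Its square acts as $-1$ on the Jacobian, so it defines a map $B\mu_2\to J$. It acts on $(\det\E)^2$ by $\det(-1)=-1$. Thus $g^2$ pulls back to the nonzero element of $\CH^2(B\mu_2)=\Z/2$, a contradiction.

In particular $252n=-252l^3$ has order two. With Theorem \ref{M ring}, this gives the order of $n$.
\end{proof}

\section{The decomposable locus}\label{dec}

The computations of this section take place in the ring $\CH(Y)$ described after Theorem \ref{A2}. There $l=t+x$, $m=tx+y$ and $n=ty$. Put
$$
e=t^2+m,\qquad u=t-\delta.
$$

\begin{lemma}\label{Y identities}
In $\CH(Y)$ we have $k=-xe$, $t^3=lt^2-mt+n$, $\delta(\delta+x)=12P$, and
\begin{gather*}
24P=12n=60l^2=12lP=12\delta P=0,\\
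2u^2=-10l^2,\qquad\delta u=\delta l+12P,\qquad\delta u^2=\delta l^2.
\end{gather*}
The classes $t^j$ and $\delta t^j$ with $0\le j\le2$ span $\CH(Y)$ over $\Lambda$.
\end{lemma}

\begin{proof}
The first two identities are formal. Since $12t=0$, we have $12n=0$ and $12P=12(x^2-2y)=\delta(\delta+x)$. Using $2\delta=10x$, we get $60x^2=2\delta(\delta+x)=24P=0$. The class $12xP$ is killed by $2$, and by $5$ because $60xP=60x^3-24\delta y$. So $12lP=12\delta P=0$. Next, $2u^2+10l^2=12t^2+60x^2=0$ and $\delta u=\delta l-\delta(\delta+x)$. Multiplying the latter by $u$ gives $\delta u^2=\delta l^2$. The spanning statement follows from the monic equations for $t$ and $\delta$.
\end{proof}

Let $L_1,L_2,L_3$ be the Hodge line bundles on $\cA_1^3$, with classes $t_1=t,t_2,t_3$. Consider
$$
\nu:\cA_1^3\to Y,\quad(E_1,E_2,E_3)\mapsto(E_1,E_2\times E_3),\qquad\pi:\cA_1\times\Delta_1\to A_{111}.
$$
The map $\nu$ is an \'etale double cover of the divisor $\cA_1\times\Delta_1$, and $\pi$ is an \'etale triple cover. The tangent bundle of $\cA_g$ is $\Sym^2\E^\vee$. Hence the normal bundle of $p$ has Euler class $e$, and the normal bundles of $\cA_1\times\Delta_1\subseteq Y$ and of $A_{111}\subseteq\cA_3$ are $(\Nm_\nu L_2)^{-1}$ and $\E\otimes(\Nm_\pi L_1)^{-1}$. Also $\Nm_\pi L_1$ is $\det\E$ twisted by the sign character, and $c_3(\E\otimes(\det\E)^{-1})=k$. Since norms compute pushforwards of divisor classes,
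\begin{equation}\label{norms}
\nu_*1=2\delta,\qquad\nu_*t_2=-\delta^2,\qquad2\pi_*t=2l,\qquad2i^*\gamma=2k.
\end{equation}

\begin{proposition}\label{pullbacks}
We have $p^*\alpha=m+u^2$, $p^*\beta=te+l\delta^2+2y\delta$ and $p^*\gamma=\delta e$. In particular $p^*\xi=0$.
\end{proposition}

\begin{proof}
A principally polarized abelian variety decomposes uniquely into indecomposable factors. Near a diagonal period matrix, the three branches of $p$ are the coordinate axes in the three off-diagonal entries. Therefore
$$
Y\times_{\cA_3}Y=Y\sqcup\cA_1^3,\qquad Y\times_{\cA_3}A_{111}=\cA_1\times\Delta_1,
$$
where the two projections from $\cA_1^3$ single out $E_1$ and $E_2$. The excess bundle on $\cA_1^3$ is $(L_1\otimes L_2)^{-1}$. On the other two components it is the normal bundle of $p$. Thus $p^*\gamma=\delta e$ and
$$
p^*\alpha=e-\nu_*(t+t_2),\qquad p^*\beta=te-\nu_*\bigl(t_2(t+t_2)\bigr).
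$$
Now use \eqref{norms} and $t_2(t+t_2)=lt_2-y$. Finally, $p^*(\beta-l\alpha)=-xe+2\delta(y+lt)=k+2\delta e$.
\end{proof}

\begin{lemma}\label{pushforwards}
We have
\begin{gather*}
p_*\delta=3\gamma,\qquad p_*(\delta t)=l\gamma+12P\alpha,\qquad p_*(\delta t^2)=(\alpha-3m)\gamma,\\
p_*t^2=\alpha(\alpha-m)+4l\gamma,\qquad 2l\theta\gamma=0.
\end{gather*}
\end{lemma}

\begin{proof}
The first formula holds because $\pi$ has degree three. The third then follows from $\alpha\gamma=p_*(\delta e)$.

The map $p\nu$ is invariant under $S_3$. So $p_*\nu_*t_1=p_*\nu_*t_2$, which says that $p_*\delta^2=-2p_*(\delta t)$. Since $\delta^2=\delta t-\delta l+12P$, we get $3p_*(\delta t)=3l\gamma+12P\alpha$. By \eqref{norms}, $2p_*(\delta t)=2l\gamma$, and subtracting gives the second formula. The fourth follows from $\alpha(\alpha-m)=p_*u^2=p_*t^2-4p_*(\delta t)$.

By the same symmetry, $p_*\nu_*$ kills
$$
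(t_2+t_3)(t_2t_3-t_1^2)=lt^2-(l^2+m)t+lm.
$$
By $\nu_*1=2\delta$ and the first three formulas, the right side pushes forward to $2l\theta\gamma$.
\end{proof}

\begin{lemma}\label{generation}
The classes $l,m,n,\alpha,\beta,\gamma$ generate $\CH(\cA_3)$.
\end{lemma}

\begin{proof}
Outside $A_{111}$, the map $p$ is an isomorphism onto the decomposable locus. So the kernel of restriction to $X$ is $p_*\CH(Y)+i_*\CH(A_{111})$. By Lemmas \ref{gens}, \ref{Y identities} and \ref{pushforwards}, it suffices to show that $\CH(A_{111})$ is the sum of the images of $\Lambda$ and $\pi_*$. As $\pi_*\pi^*=3$, we may work at $3$.

Weierstrass equations make $A_{111}$ open in a vector bundle over $BG_3$, where $G_3\subseteq\GL_3$ is the group of monomial matrices. The cover $\pi$ comes from the subgroup preserving the first axis. It is thus enough to prove the same statement for $\CH(BG_3)=\CH_{G_3}(\mathbb C^3)$.

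There are four orbits in $\mathbb C^3$. The open one has stabilizer $S_3$. At $3$, the ring $\CH(BS_3)$ embeds in the invariants of $\Z[h]/(3h)$ under $h\mapsto-h$, so it is generated by $m=-h^2$. A point of either middle orbit has a distinguished coordinate, namely the only zero one or the only nonzero one. The triple cover therefore has a section over these orbits, and subvarieties with generic point there are pushforwards. Classes supported at the origin are multiples of $n$. The claim follows by induction on the degree.
\end{proof}

\begin{proposition}\label{thirteen}
The relations $r_j$ with $j\neq5,6,8$ hold in $\CH(\cA_3)$.
\end{proposition}

\begin{proof}
The classes $r_1,r_2$ vanish on $X$, so they are integer multiples of $\alpha$. By Theorem \ref{rational} they are torsion while $\alpha$ is not, so they are zero.

Pushing forward $12t=0$, $12\delta t=0$ and $2\delta=10(l-t)$ gives $r_4$, $r_9$ and $r_3$. Pushing forward $2u^2=-10l^2$ and $\delta u^2=\delta l^2$ gives $r_7$ and $r_{12}$. For $r_{11}$, we have $72m\gamma=p_*(24\delta m)=0$ and $48m\gamma=24l^2\gamma=0$.

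Since $p^*\xi=0$, we have $\alpha\xi=\beta\xi=3\gamma\xi=0$, which includes $r_{10}$. The class $l\theta\gamma$ is killed by $2$ by Lemma \ref{pushforwards}, and by $3$ by $r_{12}$. This gives $r_{13}$.

By \eqref{norms}, $2\gamma(\gamma-k)=0$. On the other hand $3\gamma(\gamma-k)=p_*(\delta(\delta+x)e)=12mP\alpha$, which proves $r_{16}$. The relation $r_3$ can be written as
\begin{equation}\label{2xi}
2\xi=2(\gamma-k)-12l\alpha.
\end{equation}
Hence $2\gamma\xi=0$, and $r_{15}$ follows.

It remains to prove $r_{14}$. Use $t\delta^2=-tx\delta$, $u^2-t^2=-\delta(t+u)$ and Lemma \ref{Y identities} to compute
\begin{align*}
t\,p^*\beta-u^2(m+u^2)&=\delta(2n-ltx)+\delta(t+u)(m+u^2+t^2)\\
&=\delta\bigl(2n-ltx+(t+l)(m+l^2+t^2)\bigr)+12mP\\
&=\delta(3lt^2+l^3+lm+3n)+12mP.
\end{align*}
Pushing forward and applying $r_{12}$, we get $\beta^2-(\alpha-m)\alpha^2=(6l^3-3lm+9n)\gamma+12mP\alpha$. Modulo $r_9$ this is $r_{14}$.
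\end{proof}

\section{The integral Chow ring of $\cA_3$}\label{final}

\begin{definition}
Let $R$ be the quotient of $\Lambda[\alpha,\beta,\gamma]$ by the thirteen relations of Proposition \ref{thirteen}, and let $\fd=(\alpha,\beta,\gamma)\subseteq R$.
\end{definition}

We will show that $\fd$ injects into $\CH(\cA_3)$. We begin by recording some torsion in $\fd$.

\begin{lemma}\label{torsion}
The relations $r_3,r_4,r_9$ imply $60l^2\alpha=0$. Together with $r_1,r_7,r_{10},r_{11},r_{12}$, they imply
$$
2\alpha\gamma=2k\alpha+12lm\alpha,\qquad240m\alpha=120lm\alpha=12n\alpha=36n\gamma=0.
$$
\end{lemma}

\begin{proof}
By $r_3$ and $r_4$, $36\gamma=60l\alpha$. Multiplying by $l$ and by $2m$ gives $60l^2\alpha=120lm\alpha=0$, and then $r_1$ gives $240m\alpha=0$. Multiplying \eqref{2xi} by $\alpha$ and using $r_{10}$ and $r_7$ gives the formula for $2\alpha\gamma$. Therefore
$$
12n\alpha+60lm\alpha=12\alpha\gamma=12(l^2+m)\gamma=36m\gamma=60lm\alpha.
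$$
So $12n\alpha=0$, and $36n\gamma=60ln\alpha=0$.
\end{proof}

The presentation of $\CH(Y)$ shows that the following three substitutions are ring homomorphisms. The values on the right come from Proposition \ref{pullbacks}.
$$
\begin{array}{lll}
\varphi_1:\CH(Y)\to(\Z/12)[t,x,y],&\delta\mapsto-x,&(\alpha,\gamma)\mapsto(l^2+m,\,k),\\[2pt]
\varphi_2:\CH(Y)\to\mathbb F_2[t,x,y],&\delta\mapsto0,&(\alpha,\beta,\gamma)\mapsto(e,te,0),\\[2pt]
\varphi_3:\CH(Y)\to\Z/80,&(t,x,y,\delta)\mapsto(0,2,17,10),&(l,m,\alpha)\mapsto(2,17,37).
\end{array}
$$
Note that $\Z[t,x,y]$ is free over $\Lambda$ with basis $1,t,e$, and that $l^2+m$ and $k$ are coprime modulo every prime.

\begin{proposition}\label{detection}
Let $z\in\fd$ be homogeneous, with torsion image in $\CH(\cA_3)$. Suppose that $p^*z=0$ and, if $\deg z\geq5$, that $i^*z=0$. Then $z=0$ in $R$.
\end{proposition}

\begin{proof}
We work one prime at a time, using Lemma \ref{torsion} throughout. By Theorem \ref{rational}, no nonzero multiple of $\alpha$, $l\alpha$ or $\gamma$ has torsion image.

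\emph{At a prime $\geq5$.} Here $m,\alpha$ are multiples of $l^2$, and $\beta=n\alpha=0$, $3\gamma=5l\alpha$. So $z$ is a multiple of some $l^j\alpha$, and we may assume $j\geq2$. Then $l^j\alpha$ is killed by $5$, and $\varphi_3(l^j\alpha)$ is a unit mod $5$. Hence $z=0$.

\emph{At $3$.} The relations $r_3,r_7,r_{16}$ and the formula for $2\alpha\gamma$ show that $\fd=\Lambda\alpha+\Lambda\gamma$. Write $z=f_1\alpha+f_2\gamma$. Applying $\varphi_1$ gives $f_1(l^2+m)+f_2k\equiv0$ mod $3$. By coprimality there is $f\in\Lambda$ with
$$
z\equiv f\cdot\bigl(k\alpha-(l^2+m)\gamma\bigr)\equiv f\theta\gamma\pmod{3\fd}.
$$
We may take $f=0$ if $\deg z\leq4$. By $r_{13}$, we may assume in general that $f$ involves only $m$ and $n$.

Let $E$ be an elliptic curve with an automorphism $\zeta$ of order three. Let $\Gamma\cong\mu_3^2$ act on $E^3$ through the scalar $\zeta$ and the cyclic permutations. On $B\Gamma$ the Chern roots of $\E$ are $h_1$ and $h_1\pm h_2$. So $l=0$, and $m=-h_2^2$ and $n=h_1^3-h_1h_2^2$ are algebraically independent mod $3$. By \eqref{norms}, $\gamma=n$. Since $\Gamma$ permutes the three elliptic factors transitively, $\alpha$ restricts to a pushforward from the classifying stack of the scalar subgroup. Every class there is restricted from $B\Gamma$, so this pushforward is divisible by $3$, and hence zero. Thus $z$ restricts to $-mnf(m,n)$. It follows that $3$ divides $f$, and $z\in3\fd$.

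The group $3\fd$ is spanned by $3\alpha$ and the classes $3n^j\gamma$ with $j\geq0$, since $15l\alpha=9\gamma$. These lie in distinct degrees, so we may assume that $z$ is a multiple of $3n^j\gamma$ with $j\geq1$. This class is killed by $3$. The automorphism $(z_1,z_2,z_3)\mapsto(\zeta z_3,z_1,z_2)$ of $E^3$ generates a group $\mu_9$ with weights $1,4,7$. On it $n$ and $\gamma=k$ are units mod $9$, so $i^*(3n^j\gamma)\neq0$. Hence $z=0$.

\emph{At $2$.} The relations $r_{12},r_{16},r_{15},r_{10},r_{13},r_{14}$ successively place $\alpha\gamma$, $\gamma^2$, $\beta\gamma$, $\alpha\beta$, $\beta^2$, $\alpha^3$ in the $\Lambda$-span of $\alpha,\beta,\alpha^2,\gamma$. So this span is $\fd$, and we may write
$$
z=f_1\alpha+f_2\beta+f_3\alpha^2+f_4\gamma.
$$
Since $\varphi_2(z)=e(f_1+f_2t+f_3e)$, the polynomials $f_1,f_2,f_3$ are divisible by $2$. By $\varphi_1$, so is $f_4$. Thus $z\in2\fd$.

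By $r_3$ and $r_7$, we can now write $z=2(g_1\alpha+g_2\gamma)$. Applying $\varphi_1$ mod $4$ and using coprimality, we find $f\in\Lambda$ with
$$
z\equiv2f\cdot\bigl(k\alpha-(l^2+m)\gamma\bigr)=2f\cdot(k\alpha-\alpha\gamma)=-12flm\alpha\pmod{4\fd}.
$$
Thus $z\in4\fd$.

By $r_3$, $r_4$ and $r_7$, we have $4\fd=4\Lambda\alpha$. This is spanned by the classes $4m^j\alpha$ and $4lm^j\alpha$, one in each degree, and we may assume $j\geq1$. These classes are then killed by $4$ and by $2$, respectively. Their images under $\varphi_3$ mod $16$ have exactly these orders. Hence $z=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Setting $\alpha=\beta=\gamma=0$ turns $(r_1,\dots,r_{16})$ into $I$. In particular $r_5,r_6,r_8$ vanish on $X$. By Lemma \ref{pushforwards} and the proof of Lemma \ref{generation}, their classes lie in the image of $\fd$. They are torsion by Theorem \ref{rational} and $r_4$. On $Y$ we have
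$$
2p^*\alpha=2m-10l^2,\qquad2p^*\gamma=10xe=-10k,\qquad p^*\beta=l\,p^*\alpha-9k.
$$
Substituting, and using Lemma \ref{Y identities}, we find
\begin{align*}
p^*r_5&=12n-12lP=0,\\
p^*r_6&=-120l^3=0,\\
p^*r_8&=14400l^4-180l^2m-48mP-36ln=0.
\end{align*}
These three classes have degree at most four, so they vanish by Proposition \ref{detection}.

By Lemma \ref{generation} and Proposition \ref{thirteen}, we now have a surjection
$$
\Lambda[\alpha,\beta,\gamma]/(r_1,\dots,r_{16})\to\CH(\cA_3).
$$
By Theorem \ref{X ring} its kernel lies in the image of $\fd$, and so it is zero by Proposition \ref{detection}. Appendix \ref{appendix} identifies the ideal with $I_{16}$. We have $72\beta=0$ and $72\gamma=120l\alpha$, while $r_1,r_2$ give $48\alpha=504l^2$. Hence $18r_5$ reads $504n=0$, and $n$ has order $504$ by Theorem \ref{X ring}. This proves Theorem \ref{A}.

It also shows that $\CH(\cA_3)/(\alpha,\beta,\gamma)=\Lambda/I=\CH(X)$. Theorem \ref{B} now follows from Theorem \ref{M ring}.
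\end{proof}

\appendix

\section{Relations for $\cA_3$}\label{appendix}

Put $\Phi=(5562l^2+30m-54\alpha)\alpha+972l\beta$. In our notation, the generators of $I_{16}$ in \cite[Appendix B]{Bis} are
\begin{align*}
F_1&=48\alpha-504l^2,\qquad F_2=312\alpha-3264l^2-24m,\\
F_3&=-10l\alpha-2\beta+6\gamma,\qquad F_4=90l\alpha+30\beta-54\gamma,\\
F_5&=15372l^3+224lm+28n+1062l\alpha+798\beta-1522\gamma,\\
F_6&=44576l^3+448lm-224n+1024\beta-2560\gamma,\\
F_7&=-2(\alpha-m-180l^2)\alpha+62l\beta-6l\gamma,\\
F_8&=-18lc-(21330l^2+132m-36\alpha)\alpha-4158l\beta,\qquad F_9=12l\gamma,\\
F_{10}&=(12150l^3+63lm-n-63l\alpha)\alpha+(2070l^2+3\alpha-2m)\beta-2\alpha\gamma,\\
F_{11}&=24m\gamma,\qquad F_{12}=3\theta\gamma,\\
F_{13}&=(2070l^2+3\alpha-2m)(\alpha-m-180l^2)\alpha\\
&\quad+(-62370l^3+135lm-n-171l\alpha)\beta-(8l^3+11lm+33n)\gamma-m\Phi,\\
F_{14}&=\beta^2+36l\alpha\beta-(\alpha-m-180l^2)\alpha^2-(6l^3+9lm+9n)\gamma-m\Phi,\\
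F_{15}&=(\beta-l\alpha-3k)\gamma,\qquad F_{16}=\gamma^2-k\gamma-m\Phi.
\end{align*}
We check that $(F_1,\dots,F_{16})=(r_1,\dots,r_{16})$. We have $F_j=r_j$ for $j=3,9,11,12$, and
\begin{gather*}
F_1=2r_2-r_1,\qquad F_2=13r_2-6r_1,\qquad F_4=r_4-9r_3,\\
F_5=r_5-184r_6+26lr_1-253r_3+24r_4,\\
F_6=-8r_5-536r_6+80lr_1-432r_3+16r_4.
\end{gather*}
Since $3r_6=lr_2$, we get $F_5\equiv r_5-r_6$ and $F_6+8F_5\equiv-r_6$ modulo $r_1,\dots,r_4$. So these nine $F_j$ generate the same ideal as the corresponding $r_j$. This ideal contains $12\beta$ and $60l^2\alpha$.

For the remaining indices, in the order $7,8,10,14,16,15,13$, we show that $F_j\equiv\pm r_j$ modulo the relations already treated. First,
$$
F_7=-r_7-lr_3+360l^2\alpha+60l\beta\equiv-r_7.
$$
Substituting $2\alpha^2\equiv(2m-10l^2)\alpha$ and reducing coefficients gives $F_8\equiv-r_8$ and $\Phi\equiv12P\alpha$. Next,
$$
F_{10}-r_{10}=(12460l^3\alpha+2060l^2\beta)+2(\alpha-m+5l^2)\beta-31lr_7.
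$$
The first summand is congruent to $40l^3\alpha+8l^2\beta\equiv24l^2\gamma\equiv0$. By $r_3$, the second is congruent to $2r_{12}+36l^2\gamma-5lr_7\equiv0$. The congruence for $\Phi$ gives $F_{14}\equiv r_{14}$ and $F_{16}\equiv r_{16}$, and we have $F_{15}=r_{15}+2r_{16}+m\alpha r_1$.

Finally, $2070l^2(\alpha-m)\alpha-62370l^3\beta\equiv30l^4\alpha+6l^3\beta\equiv6l^3\gamma$, so
$$
F_{13}\equiv(3\alpha-2m)(\alpha-m)\alpha+(3lm-n-3l\alpha)\beta-(2l^3+11lm+33n)\gamma-12mP\alpha.
$$
Consequently
$$
F_{13}+3r_{14}-3\beta\xi\equiv-2m(\alpha-m)\alpha+2n\beta+6\beta\gamma-(20l^3+38lm+60n)\gamma.
$$
By $r_7$, $r_3$ and Lemma \ref{torsion}, the first two terms on the right add up to $-10lk\alpha+6n\gamma\equiv2l\alpha\gamma+6n\gamma$. By $F_{15}$, we have $6\beta\gamma\equiv6l\alpha\gamma+18k\gamma$. The right side is therefore congruent to
$$
8l\theta\gamma-(12l^3+48lm+36n)\gamma\equiv-l\theta\gamma.
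$$
Hence $F_{13}\equiv r_{13}$, and the two ideals agree.

\end{document}
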